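# Plane waves in quantum billiards: sharp accuracy at a fixed number of waves per wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Robnik and Hu concluded from numerical tests that classical chaos limits the accuracy of the plane wave decomposition method (PWDM) at a fixed number $b$ of waves per wavelength. We analyze the least-squares form of the method in exact arithmetic. In every simply connected billiard with a $C^{1,1}$ boundary, convex or not, a fixed $b\ge b_0$ locates every level within $Cb^{-2}$ mean spacings, uniformly in the energy. The underlying bound on the error of the eigenstates is optimal. In the Bunimovich stadium the root mean square error of the states at wave number $k$ has exact order $b^{-5/2}k^{-3/2}$, and it comes from the jumps of curvature. In the Sinai billiard the error is exponentially small in $bk$. In an integrable circular sector it does not tend to zero at fixed $b$. Thus the attainable accuracy is not ordered by the degree of chaos.

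## I. Introduction

The stationary states of a plane billiard $\mathcal B$ are the solutions of
$$\Delta\varphi+k^2\varphi=0\quad\text{in }\mathcal B \tag{1}$$
that vanish on $\partial\mathcal B$, with energy $E=k^2$. Heller's PWDM [1] seeks them among sums of $N$ real plane waves of wave number $k$. The practical question is whether $N$ proportional to $k$ suffices to compute the levels to a small fraction of their mean spacing.

Li, Robnik and Hu [2] tested this on the Robnik, Bunimovich and Sinai billiards. They saw the accuracy fall by many orders of magnitude as the dynamics became chaotic, and they attributed the loss to ergodicity and to the Kolmogorov entropy. For extended high-lying states they reported an error of a few percent of a spacing, which persisted when $b$ was increased. They asked for a theory of these effects.

Later discussions emphasized evanescent waves [3,4]. Gutkin [5] argued that the method fails in generic nonconvex billiards.

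The rigorous approximation theory rests on Vekua's transform [6,7]. In the wave-number-explicit form due to Moiola, Hiptmair and Perugia [8], it gives an algebraic rate in $N$ multiplied by a factor $e^{Ck}$. Unless the solution continues analytically across the boundary, that bound says nothing when $N$ is proportional to $k$. Quantitative Runge theorems are given in [9,10]. Recent work on evanescent waves addresses numerical stability [11,12]; in [12] a basis size proportional to $k$ is observed numerically to suffice on convex mesh elements. Barnett and Hassell [13] proved the sharp *a posteriori* bound, according to which resolving the mean spacing requires a boundary residual of order $1/k$.

We prove that $O(k)$ real plane waves attain this residual for every eigenstate, without analyticity, convexity or any assumption on the dynamics. We also prove matching lower bounds. We know of no earlier result of either kind. Our scheme is to extend the solution, represent it by exterior sources, and approximate each source. It is modeled on Dyn'kin's treatment of polynomial approximation [14]. What is new is a source approximation uniform in $k$, combined with an image construction that gains the factor $1/k$.

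Section II defines the method and states the results. Section III derives the general bound. Section IV treats the individual billiards, and Sec. V contains a discussion.

## II. The plane wave decomposition method

### A. The procedure and the measure of accuracy

Let $\mathcal B$ be a bounded Lipschitz Jordan domain of area $\mathcal A$ and perimeter $\mathcal L$. Let $\varphi_j$ be real orthonormal Dirichlet eigenfunctions with energies $E_j=k_j^2$. We write $\|\cdot\|_X$ for the $L^2$ norm on $X$.

For even $N$, let $\mathcal P_N(k)$ be the real span of
$$\cos(k\,\omega_m\cdot x),\quad \sin(k\,\omega_m\cdot x),\qquad \omega_m=\Big(\cos\frac{2\pi m}N,\ \sin\frac{2\pi m}N\Big).$$
It has dimension $N$, and it coincides with the ansatz of [2] for almost every choice of the random phases used there. The density of discretization is $b=2\pi N/(k\mathcal L)$.

The error of the $j$th state is
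$$\varepsilon_j(N)=\min_{u\in\mathcal P_N(k_j)}\Big(\|u\|_{\partial\mathcal B}+k_j^{1/2}\|u-\varphi_j\|_{\mathcal B}\Big). \tag{2}$$
The levels are located from the dips of the tension. As in [13,15], we normalize it by the interior norm:
$$\tau_N(E)=\sqrt E\,\min_{0\ne u\in\mathcal P_N(\sqrt E)}\frac{\|u\|_{\partial\mathcal B}}{\|u\|_{\mathcal B}}.$$
The dip belonging to $E_j$ is any minimizer $\hat E_j$ of $\tau_N$ over those $E\ge E_1/2$ for which $E_j$ is a nearest level. Its error in units of the mean spacing is $\Delta E_j=(\mathcal A/4\pi)(\hat E_j-E_j)$.

### B. Accuracy at a fixed density of discretization

Throughout, $b_0$, $C$ and $c$ are positive constants independent of $j$ and $N$.

**Theorem 1.** *Let $\partial\mathcal B$ be of class $C^{1,1}$. For every $j$ and every even $N$ with $b=2\pi N/(k_j\mathcal L)\ge b_0$,*
$$\varepsilon_j(N)\le Ck_jN^{-2},\qquad \tau_N(E_j)\le Cb^{-2},\qquad |\Delta E_j|\le Cb^{-2}. \tag{3}$$
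*There are no spurious dips: for all $N$ and all $E\ge E_1/2$,*
$$\tau_N(E)\ge c\min\Big\{\min_j|E-E_j|,\ \sqrt E\Big\}. \tag{4}$$

This covers every stadium and every Robnik billiard with $0\le\lambda<1/2$, including the nonconvex ones. The first bound in (3) cannot be improved within the class of boundaries of bounded curvature.

**Theorem 2.** *Let $\mathcal B_N$ be the rippled circle $r<1+N^{-2}(1+\cos4N\theta)$. For all large even $N$, Theorem 1 holds in $\mathcal B_N$ with common constants. Every state with $b\ge b_0$ also satisfies $\varepsilon_j(N)\ge ck_jN^{-2}$.*

For the stadium we obtain the exact order. Given $b$, let $N_j$ be the least even integer not below $bk_j\mathcal L/2\pi$. Let $\langle\cdot\rangle$ be the average over $K<k_j\le2K$.

**Theorem 3.** *Consider the stadium with caps of radius $1$ and straight sides of length $2a$, where $0<a\le a_0$. For $b\ge b_0$ and $K\ge K_0(a)$,*
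$$c\,b^{-5/2}K^{-3/2}\le\big\langle\varepsilon_j(N_j)^2\big\rangle^{1/2}\le C\,b^{-5/2}K^{-3/2},\qquad \langle|\Delta E_j|\rangle\le C\,b^{-5/2}K^{-1/2}. \tag{5}$$
*Every individual level satisfies $|\Delta E_j|\le Cb^{-5/2}$. The constants $b_0,c,C$ depend only on $a_0$.*

The last theorem compares an ergodic table with an integrable one.

**Theorem 4.** *Let $b\ge b_0$.*

*(a) In the desymmetrized Sinai billiard $\{0<x_2<x_1<1,\ |x|>R\}$, with $0<R<1$, every state satisfies $\varepsilon_j(N)+|\Delta E_j|\le Ce^{-cN}$.*

*(b) In the sector $\{r<1,\ 0<\theta<3\pi/2\}$, each of the infinitely many states proportional to $J_{2/3}(k_jr)\sin(2\theta/3)$ satisfies $\varepsilon_j(N)\ge cb^{-7/6}$.*

## III. Derivation of the general bound

We assume $N\ge Ck$, with $C$ as large as needed. Since $k$ is bounded below, constants and powers of $k$ can be absorbed in $e^{Ck}$. We use the real fundamental solution of $-(\Delta+k^2)$,
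$$G(x,y)=-\tfrac14Y_0(k|x-y|)=-\frac1{4\pi}J(\sigma)\log\sigma+A(\sigma),\qquad \sigma=|x-y|^2, \tag{6}$$
where $J(\sigma)=J_0(k\sqrt\sigma)$. The functions $J$ and $A$ are entire. On bounded sets they and their first derivatives are at most $e^{Ck}$.

### A. Solutions regular in a neighborhood of the billiard

The first lemma is Vekua's classical argument, with the dependence on $k$ retained.

**Lemma 1.** *Let $U$ be a fixed neighborhood of $\overline{\mathcal B}$, and let $v$ be a real solution of (1) in $U$. Some $u\in\mathcal P_N(k)$ satisfies $|v-u|\le e^{Ck-cN}\|v\|_U$ on $\overline{\mathcal B}$.*

*Proof.* Normalize $\|v\|_U=1$ and put the origin in $\mathcal B$. Choose analytic Jordan domains with $\mathcal B\Subset D_1\Subset D_2\Subset U$. Let $\eta$ be a cutoff supported in $U$ and equal to $1$ near $\overline{D_2}$. On $D_2$,
$$v=G*\big(v\Delta\eta-2\operatorname{div}(v\nabla\eta)\big).$$
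In complex notation $\sigma=(z-y)(\bar z-\bar y)$. For the source points $y$, the function $\log(z-y)$ has a uniformly bounded branch on the simply connected set $D_2$. Replacing $\bar z$ by an independent variable therefore extends $v$ to a holomorphic function with
$$|\hat v(z,w)|\le e^{Ck}\qquad(z,\bar w\in D_2). \tag{7}$$
Vekua's formula [6] reads
$$v(z)=v(0)J(|z|^2)+2\operatorname{Re}\int_0^zJ\big((z-t)\bar z\big)f(t)\,dt,\qquad f(t)=\partial_t\hat v(t,0).$$

By the Bernstein–Walsh theorem [16], $f$ is approximated on $\overline{D_1}$ within $e^{Ck-cN}$ by a polynomial of degree at most $N/4-1$. Its coefficients are at most $e^{CN}$. Replacing $f$ by this polynomial changes $v$ on $\overline{\mathcal B}$ by at most $e^{Ck-cN}$. The monomial $t^{n-1}$ produces the wave $(n-1)!\,(2/k)^nJ_n(kr)e^{in\theta}$.

It remains to convert these waves into plane waves. We have
$$\frac1N\sum_{m=1}^Ne^{ik\omega_m\cdot x}e^{2\pi inm/N}=\sum_{l\equiv n\ (\mathrm{mod}\ N)}i^lJ_l(kr)e^{il\theta},$$
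and, for $|l|\ge n\ge0$,
$$n!\,(2/k)^n|J_l(kr)|\le r^n\frac{(kr/2)^{|l|-n}}{(|l|-n)!}. \tag{8}$$
For $0\le n\le N/4$, every term with $l\neq n$ has $|l|-n\ge N/2$. The total conversion error, including the coefficients, is thus at most $(Ck/N)^{N/2}\le e^{-N}$. ∎

### B. A regularized Green function

For the rest of Sec. III, $\partial\mathcal B$ is $C^{1,1}$. Fix $\ell$ so that every boundary point has interior and exterior tangent discs of radius $8\ell$. Let $d$ denote the distance to $\partial\mathcal B$, and call the exterior region $0<d\le\ell/4$ the collar. Put
$$\Psi(s)=s^{-1/4}(1+s)^{-3}.$$

Let $y$ lie in the collar, and let $x_0$ lie on the same exterior normal at distance $\ell$ from the boundary. In polar coordinates about $x_0$, let $r$ and $\rho$ be the radii of $x$ and $y$, and let $\alpha\in[-\pi,\pi]$ be the angle between them. For $x\in\overline{\mathcal B}$ we have $r\ge\ell>\rho$, and Graf's addition theorem gives
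$$G=\sum_nc_ne^{in\alpha},\qquad c_n=c_{-n}=-\tfrac14Y_n(kr)J_n(k\rho).$$
Choose a smooth even $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and define
$$G_\Lambda=\sum_n\chi(n/\Lambda)\,c_ne^{in\alpha},\qquad \mathcal R=G-G_\Lambda.$$
The center $x_0$ is held fixed when we differentiate in $y$.

**Lemma 2.** *Let $\Lambda\ge Ck$. Within distance $\ell/2$ of $\mathcal B$, the function $G_\Lambda(\cdot,y)$ solves (1) and $|G_\Lambda|+|\nabla_yG_\Lambda|\le e^{C\Lambda}$. For $x\in\overline{\mathcal B}$,*
$$|\mathcal R|+d(y)|\nabla_y\mathcal R|\le Ce^{-c\Lambda d(y)}\,\Psi(\Lambda|x-y|). \tag{9}$$

*Proof.* We allow any $\ell/2\le\rho<\ell$. At $r=2\ell$, the quantities $c_n$ and $\partial_rc_n$ are Fourier coefficients of functions bounded by $e^{Ck}$. Bessel's equation and Gronwall's inequality give $|c_n|\le e^{C(|n|+k)}$ for bounded $r\ge\ell/2$. This bounds $G_\Lambda$. Interior estimates in $y$ bound its gradient.

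Now let $x\in\overline{\mathcal B}$ and $t_0=\log(r/\rho)$. Fix $T$ so that always $T\ge t_0+1$. We have
$$\sigma=r^2(1-e^{-t_0+i\alpha})(1-e^{-t_0-i\alpha}).$$
In the upper half of the $\alpha$ plane, (6) is therefore holomorphic except for a logarithmic cut along $\alpha=it$, $t\ge t_0$, and its translates by $2\pi$. Shift the integral $c_n=(2\pi)^{-1}\int Ge^{in\alpha}d\alpha$ to $\operatorname{Im}\alpha=T$. For $n>0$ this gives
$$c_n=\frac1{4\pi}\int_{t_0}^TI(t)e^{-nt}dt+O(e^{Ck-nT}),\qquad I(t)=I_0\Big(k\sqrt{2r\rho\cosh t-r^2-\rho^2}\Big).$$
The radicand is at most $2r\rho(\cosh t-1)\le Ct^2$, so $I(t)\le e^{Ckt}$. This exponent is proportional to $t$, which is why the estimate is uniform in $k$.

Summing over $n$ yields
$$\mathcal R=\frac1{2\pi}\operatorname{Re}\int_{t_0}^TI(t)\,Q(t-i\alpha)\,dt+O(e^{Ck-\Lambda T}),\qquad Q(\zeta)=\sum_{n>0}\big(1-\chi(n/\Lambda)\big)e^{-n\zeta}.$$
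The $p$th differences of $\chi(n/\Lambda)$ are $O(\Lambda^{-p})$ and are supported in $\Lambda\le n\le2\Lambda+p$. Also $|1-e^{-\zeta}|\ge c|\zeta|$ for $\zeta=t-i\alpha$. Summation by parts with $p=1$ and $p=4$ gives
$$|Q(\zeta)|\le Ce^{-\Lambda t}|\zeta|^{-1}(1+\Lambda|\zeta|)^{-3}.$$
Here $|\zeta|\ge|t_0-i\alpha|\ge c|x-y|$, so $|\zeta|^{-1}\le C|x-y|^{-1/4}t^{-3/4}$. Since $I(t)\le e^{\Lambda t/2}$, integration gives
$$|\mathcal R|\le Ce^{-\Lambda t_0/4}\,\Psi(\Lambda|x-y|).$$
The remainder $O(e^{Ck-\Lambda T})$ is absorbed because $T\ge t_0+1$. As $t_0\ge d(y)/\ell$, this bounds the first term in (9).

Finally, $\mathcal R$ solves (1) in $y$ for $\rho<\ell$. Apply the interior gradient estimate on the disc of radius $\min(d/2,1/\Lambda)$ about $y$. It bounds the second term with an extra factor $1+\Lambda d$, which is absorbed by decreasing $c$. ∎

**Lemma 3.** *Let $f$ and $F$ be real scalar and vector measures in the collar, and suppose that $\mu=|f|+|F|/d$ is finite. Put $w=G*(f-\operatorname{div}F)$. Some $u\in\mathcal P_N(k)$ satisfies*
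$$|w(x)-u(x)|\le C\int e^{-cNd(y)}\,\Psi(N|x-y|)\,d\mu(y),\qquad x\in\mathcal B. \tag{10}$$

*Proof.* Let $\Lambda=\gamma N$ and $v=\int(G_\Lambda\,df+\nabla_yG_\Lambda\cdot dF)$. Lemma 2 bounds $w-v$ by the right side of (10). Lemma 1 approximates $v$ within $e^{C\gamma N+Ck-cN}\int d\mu$. Fix $\gamma$ small, and then take $N/k$ large. This last error is then exponentially small in $N$, and it is absorbed in (10) after decreasing $c$. ∎

In our applications both sides of (10) are continuous up to the boundary. Put
$$[h]=\|h\|_{\partial\mathcal B}+N^{1/2}\|h\|_{\mathcal B}.$$
For fixed $y$ we have $[\Psi(N|\cdot-y|)]\le CN^{-1/2}$. Hence
$$[w-u]\le CN^{-1/2}\int e^{-cNd}\,d\mu. \tag{11}$$

If $\mu$ has an $L^2$ density, apply Schur's test on each curve $d=\mathrm{const}$. The kernel $\Psi(N|x-y|)$ maps $L^2$ of that curve to $L^2(\partial\mathcal B)$ with norm $O(N^{-1})$, and to $L^2(\mathcal B)$ with norm $O(N^{-3/2})$. The Cauchy–Schwarz inequality in $d$ then gives, with a smaller $c$,
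$$[w-u]\le CN^{-3/2}\,\|e^{-cNd}\mu\|_{\rm collar}. \tag{12}$$

For $C^{1,1}$ domains, this already removes the exponential factor from the $L^2$ bound of [8].

**Proposition 1.** *Let $p\ge2$ be an integer, and let $v\in H^p(\mathcal B)$ be any real solution of (1). For $N\ge Ck$, some $u\in\mathcal P_N(k)$ satisfies $\|v-u\|_{\mathcal B}\le C_pN^{-p}\|v\|_{H^p}$, with $C_p$ independent of $k$.*

*Proof.* Let $\tilde v$ be Stein's extension of $v$, cut off within the collar, and put $f=-(\Delta+k^2)\tilde v$. Then $f=0$ in $\mathcal B$. Since $k^2v=-\Delta v$, we have $\|f\|_{H^{p-2}}\le C\|v\|_{H^p}$. Hardy's inequality gives $\|d^{2-p}f\|\le C\|v\|_{H^p}$. Now use (12). ∎

For an eigenstate of a $C^{1,1}$ table only $p=2$ is available in general. The resulting residual $k^2N^{-3/2}$ is far larger than $1/k$, so we need a better extension.

### C. The boundary layer of an eigenstate

Write $\varphi=\varphi_j$ and $k=k_j$. Elliptic regularity gives $\varphi\in H^2\cap C^1(\overline{\mathcal B})$. For smooth boundaries, a bound of the following kind is due to Hassell and Tao [17]. We give a proof that needs only bounded curvature.

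**Lemma 4.** *For all $\delta>0$,*
$$\int_{\mathcal B\cap\{d<\delta\}}\varphi^2\le Ck^2\delta^3,\qquad \int_{\mathcal B\cap\{d<\delta\}}|\nabla\varphi|^2\le Ck^2\delta(1+k\delta)^2. \tag{13}$$

*Proof.* It suffices to treat $\delta\le\ell/2$. Let $g(d)=\delta d/(\delta+d)$ for $d\le\ell/2$, cut off smoothly so that it vanishes for $d\ge\ell$. The field $X=g\nabla d$ is Lipschitz, is $O(\delta)$, and vanishes on the boundary. Multiplying (1) by $X\cdot\nabla\varphi$ and integrating gives
$$\int g'\varphi_d^2-\frac12\int g'\big(|\nabla\varphi|^2-k^2\varphi^2\big)=O(\delta k^2).$$
Multiplying (1) by $g'\varphi$ shows that the second integral equals $-\int g''\varphi\varphi_d$. In the cutoff region $g'$ and $g''$ are $O(\delta)$. Therefore
$$\delta^2\int_{d<\ell/2}\left(\frac{\varphi_d^2}{(\delta+d)^2}-\frac{\varphi\varphi_d}{(\delta+d)^3}\right)=O(\delta k^2).$$

Along each normal, integration by parts gives $\int\varphi^2(\delta+d)^{-4}\le\frac23\int|\varphi\varphi_d|(\delta+d)^{-3}$. By Cauchy–Schwarz,
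$$\int\frac{|\varphi\varphi_d|}{(\delta+d)^3}\le\frac23\int\frac{\varphi_d^2}{(\delta+d)^2}.$$
The Jacobian of normal coordinates lies in $[7/8,9/8]$, so the second term above is at most $6/7$ of the first. Thus $\int_{d<\delta}\varphi_d^2\le Ck^2\delta$.

Integration along the normals gives the first bound in (13). The second follows from Caccioppoli's inequality, $\int_{d<\delta}|\nabla\varphi|^2\le C(k^2+\delta^{-2})\int_{d<2\delta}\varphi^2$. ∎

### D. The method of images

Let $s$ be the arclength and $\kappa(s)$ the curvature. For a collar point $(s,d)$, let $\varphi^*(s,d)$ be minus the value of $\varphi$ at its mirror image, which lies at depth $d$ on the same normal. Let $\vartheta(d)$ be a smooth cutoff equal to $1$ for $d\le\ell/8$ and to $0$ for $d\ge\ell/4$. Extend $\varphi$ to $\tilde\varphi\in H^1(\mathbb R^2)$ by setting $\tilde\varphi=\vartheta\varphi^*$ outside $\mathcal B$.

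With $h_\pm=1\pm\kappa d$, define the forms
$$B_\pm(v,g)=\iint\big(h_\pm^{-1}v_sg_s+h_\pm v_dg_d-k^2h_\pm vg\big)\,ds\,dd.$$
For a test function $g$, Green's formula in $\mathcal B$ gives
$$\int_{\mathcal B}(\nabla\varphi\cdot\nabla g-k^2\varphi g)=\int_{\partial\mathcal B}g\,\partial_n\varphi=-B_-(\varphi^*,\vartheta g).$$
The second equality is the same formula applied to the mirror image of $\vartheta g$. Consequently
$$\big\langle-(\Delta+k^2)\tilde\varphi,\,g\big\rangle=B_+(\vartheta\varphi^*,g)-B_-(\varphi^*,\vartheta g).$$

Both $h_+-h_-$ and $\vartheta'$ are $O(d)$. The right side therefore has the form $\int(fg+F\cdot\nabla g)$, with
$$\mu=|f|+|F|/d\le C\big(|\nabla\varphi|+|\varphi|+k^2d\,|\varphi|\big)$$
evaluated at the mirror point. Lemma 4 gives $\int_{d<\delta}\mu^2\le Ck^2\delta(1+k\delta)^4$, and so
$$\|e^{-cNd}\mu\|^2=2cN\int_0^\infty e^{-2cN\delta}\int_{d<\delta}\mu^2\;d\delta\le\frac{Ck^2}N.$$
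Since $\tilde\varphi$ has compact support, $\varphi=G*(f-\operatorname{div}F)$ in $\mathcal B$. Now (12) yields $[\varphi-u]\le CkN^{-2}$. This is the first bound of (3).

### E. From the tension to the levels

Inequality (4) is the bound of Barnett and Hassell [13], who assume a piecewise smooth boundary. We include a short proof for our class.

Let $H$ be the Dirichlet Laplacian, and suppose that $E$ is not a level. Put $\delta=\min\{\min_j|E-E_j|,\sqrt E\}$. Let $u$ solve (1) with $\|u\|_{\mathcal B}=1$, and let $w=(H-E)^{-1}u\in H^2\cap H^1_0$. Then
$$\|w\|\le1/\delta,\qquad \|\nabla w\|^2\le E\|w\|^2+\|w\|\le CE/\delta^2.$$
Rellich's identity, with a smooth field transverse to the boundary, gives
$$\|\partial_nw\|_{\partial\mathcal B}^2\le C\big(\|\nabla w\|^2+E\|w\|^2+\|\nabla w\|\big)\le CE/\delta^2.$$
By Green's formula,
$$1=-\int_{\partial\mathcal B}u\,\partial_nw\le C\sqrt E\,\|u\|_{\partial\mathcal B}/\delta,$$
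which proves (4).

If $k_j\varepsilon_j$ is small, the minimizer in (2) has norm at least $1/2$. Then $\tau_N(\hat E_j)\le\tau_N(E_j)\le2k_j\varepsilon_j$, and (4) gives
$$|\Delta E_j|\le Ck_j\varepsilon_j(N). \tag{14}$$
This completes the proof of Theorem 1. ∎

The constants depend only on $\ell$, the diameter of $\mathcal B$, and the constants of Lemma 1. The nested domains in that lemma serve all nearby tables at once. By compactness, the constants are therefore uniform for the stadia with $a\le a_0$. They are also uniform for the rippled circles, which have bounded curvature and converge in $C^1$ to the circle.

## IV. Relevance of geometry and of chaos

### A. A lower bound for the error

Let $D\subset\mathcal B$ be a disc of fixed radius $\rho$. Its boundary $S$ may touch $\partial\mathcal B$. Let $\Pi$ be the projection onto the Fourier modes $|l|\ge2N$ on $S$.

**Lemma 5.** *In a Lipschitz table, $\|\Pi\varphi_j\|_S\le C\big(\varepsilon_j(N)+e^{-N}\big)$.*

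*Proof.* Let $u$ be the minimizer in (2). About the center of $D$,
$$u=\sum_l\beta_li^lJ_l(kr)e^{il\theta},\qquad \beta_{l+N}=\beta_l,\qquad |\beta_{-l}|=|\beta_l|.$$
Apply (7) in $D$ to $\hat u(z,0)=\sum_{n\ge0}\beta_n(ikz/2)^n/n!$. Cauchy's estimate gives
$$|\beta_n|\le e^{Ck}C^n\,n!\,(2/k)^n\,\|u\|_D.$$
If $|l|\ge2N$, then $|\beta_l|=|\beta_n|$ for some $0\le n\le N/2$, and $|l|-n\ge3|l|/4$. By (8),
$$\|\Pi u\|_S\le\sum_{|l|\ge2N}(Ck/|l|)^{3|l|/4}\,\|u\|_D\le e^{-N}\|u\|_D\le Ce^{-N}(1+\varepsilon_j).$$

It remains to bound $h=u-\varphi_j$ on $S$. Write $h=h_1+h_2$ with $h_2=2k^2(H+k^2)^{-1}h$. Then $\|h_2\|\le2\|h\|$ and $\|\nabla h_2\|\le k\|h\|$. The trace inequality in $D$ gives $\|h_2\|_S\le Ck^{1/2}\|h\|_{\mathcal B}$.

Next, $\Delta h_1=k^2h_1$, so $|h_1|$ is subharmonic and is bounded by the Poisson integral of $|h|$. By Dahlberg's theorem [18], the Poisson integral of a Lipschitz domain maps $L^2(\partial\mathcal B)$ boundedly into $L^2(\nu)$ for every Carleson measure $\nu$. Arclength on $S\cap\mathcal B$ is such a measure, and on $S\cap\partial\mathcal B$ we have $h_1=h$. Hence $\|h_1\|_S\le C\|h\|_{\partial\mathcal B}$, and $\|h\|_S\le C\varepsilon_j$. ∎

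To detect a singularity at one point of $S$, let $s\in[-\pi,\pi]$ be the angle measured from that point. We test against
$$\Theta(s)=\sum_n\beta(n/N)e^{ins},$$
where $\beta\ge0$ is smooth, nonzero and supported in $(2,3)$. Poisson summation gives $|\Theta|\le C_pN(1+N|s|)^{-p}$ for every $p$. For $\nu>0$ it also gives
$$\int_0^\pi s^\nu\Theta\,ds=e^{i\pi(\nu+1)/2}\,\Gamma(\nu+1)\,N^{-\nu}\int\frac{\beta(\xi)}{\xi^{\nu+1}}\,d\xi+O(N^{-\infty}). \tag{15}$$
Since $\|\Theta\|\le CN^{1/2}$, Lemma 5 implies
$$\Big|\int_S\varphi_j\Theta\,ds\Big|\le CN^{1/2}\big(\varepsilon_j+e^{-N}\big). \tag{16}$$

In a $C^{1,1}$ table we also need a local amplitude, defined by
$$M_j(x)^2=k^4\int_{\mathcal B}(1+k|y-x|)^{-6}\varphi_j(y)^2\,dy.$$
The interior and boundary $W^{2,4}$ estimates [19], applied on the scale $1/k$, give for $x,x'\in\overline{\mathcal B}$ and $q=k|x-x'|$
$$|\nabla\varphi_j(x')|\le CM_j(x)(1+q)^3,\qquad |\nabla\varphi_j(x')-\nabla\varphi_j(x)|\le CM_j(x)\,q^{1/2}(1+q)^3. \tag{17}$$
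For $x\in\partial\mathcal B$ we have
$$M_j(x)^2\le Ck^3,\qquad \|M_j\|_{\partial\mathcal B}\le Ck,\qquad \sum_{K<k_j\le2K}M_j(x)^2\le CK^4. \tag{18}$$
The first two bounds follow by summing (13) over dyadic layers. The third follows from $\sum_{k_j\le2K}\varphi_j(y)^2\le CK^2$, which holds because the Dirichlet heat kernel is at most $1/(4\pi t)$.

### B. The rippled circle

Let $S$ be the unit circle, and let $q(\theta)=\partial_r\varphi(1,\theta)$. Rellich's identity $\int_{\partial\mathcal B}(x\cdot n)(\partial_n\varphi)^2=2k^2$, together with (17) and (18), gives $\|q\|\ge ck$ for large $N$. The same estimates give
$$\varphi|_S=-N^{-2}(1+\cos4N\theta)\,q+O_{L^2}\big(N^{-2}k\sqrt{k/N}\big)$$
and
$$\sup_{|h|\le1/N}\|q(\cdot+h)-q\|\le Ck\sqrt{k/N}.$$

Let $q_0$ be the part of $q$ with modes $|l|<N$. Averaging the square of the last bound over $h$ shows that $\|q-q_0\|\le Ck\sqrt{k/N}$. Moreover
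$$\Pi\big((1+\cos4N\theta)q_0\big)=q_0\cos4N\theta,$$
which has norm $\|q_0\|/\sqrt2$. Hence $\|\Pi\varphi\|_S\ge ckN^{-2}$ once $N/k$ is large. Lemma 5 now proves Theorem 2. ∎

### C. The Bunimovich stadium

Across a circular arc the image construction can be made exact. The following is a case of Lewy's reflection law [20], which we derive with a transformation operator [21].

Near a circle of radius $R$, put $\xi=\pm\log(r/R)$, with $\xi<0$ on the side of the billiard. Equation (1) becomes
$$\varphi_{\xi\xi}+\varphi_{\theta\theta}+P(\xi)\varphi=0,\qquad P=k^2R^2e^{\pm2\xi}.$$

**Lemma 6.** *A solution vanishing on an arc of the circle continues across it, for $\xi>0$ in a fixed interval, as*
$$-\varphi(-\xi,\theta)-\int_0^\xi W(\xi,t)\,\varphi(-t,\theta)\,dt,\qquad |W(\xi,t)|\le Ck^2\xi^2e^{Ck\xi}. \tag{19}$$

*Proof.* Substitute (19) into the equation and integrate twice by parts. We obtain a solution, with the correct Cauchy data at $\xi=0$, provided that
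$$W_{\xi\xi}-W_{tt}=\big(P(-t)-P(\xi)\big)W,\qquad W(\xi,0)=0,\qquad W(\xi,\xi)=W_0(\xi),$$
where $W_0(\xi)=\frac12\int_0^\xi\big(P(-t)-P(t)\big)dt=O(k^2\xi^2)$.

In the variables $X=(\xi+t)/2$ and $Y=(\xi-t)/2$, this problem is the Volterra equation
$$W=W_0(X)-W_0(Y)+\int_Y^X\!\!\int_0^Y\big(P(-t')-P(\xi')\big)W\,dY'\,dX'.$$
Successive approximation gives a smooth solution. It is bounded by $Ck^2\xi^2\sum_m(Ck^2XY)^m/(m!)^2$, which proves (19). ∎

*Upper bound.* Continue $\varphi$ into the collar by odd reflection across the straight sides and by (19) across the caps. The resulting function $\Phi$ solves (1), except on the four exterior normals through the points where the curvature jumps.

Take the junction $p=(0,1)$, with its cap centered at the origin. At the point $(0,1+d)$, straight reflection gives the value $-\varphi(0,1-d)$ and the $x_1$ derivative $-\partial_1\varphi(0,1-d)$. With $r=1+d$, the first term of (19) gives instead $-\varphi(0,1/r)$ and $-r^{-2}\partial_1\varphi(0,1/r)$.

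The two image points are at most $d^2$ apart. Between them, (17) and interior estimates give $|\nabla^2\varphi|\le C(k+1/d)(1+kd)^3M_j(p)$. The integral in (19) contributes $O(k^2d^4e^{Ckd}M_j(p))$ to the value and $O(k^2d^3e^{Ckd}M_j(p))$ to the derivative. Altogether,
$$|\text{jump of }\Phi|\le Cd^2e^{Ckd}M_j(p),\qquad |\text{jump of }\partial_1\Phi|\le Cd\,e^{Ckd}M_j(p).$$

The source of $\vartheta\Phi$ therefore has two parts:

- single and double layers on the four normals, for which $\mu$ has line density at most $Cd\,e^{Ckd}M_j(p)$;
- the term $\Phi\Delta\vartheta-2\operatorname{div}(\Phi\nabla\vartheta)$, supported in $d\ge\ell/8$, with $|\Phi|\le e^{Ck}$.

By (11),
$$\varepsilon_j(N)\le CN^{-5/2}\sum_pM_j(p)+Ce^{-cN}. \tag{20}$$
The number of levels in the window is comparable to $K^2$, so (18) gives $\langle M_j(p)^2\rangle\le CK^2$. Together with (14) and $M_j(p)\le Ck_j^{3/2}$, this proves all the upper bounds of Theorem 3.

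*Lower bound.* Let $S$ be the unit circle that contains the cap at $p$. Measure $s$ from $p$, with the cap at $s<0$. Then $\varphi_j=0$ on $S$ for $s<0$. For small $s>0$, the circle lies at depth $1-\cos s$ below the straight side. When $k\ge1/a$, (17) gives
$$\Big|\varphi_j|_S+\tfrac12\,\partial_n\varphi_j(p)\,s_+^2\Big|\le CM_j(p)\,s^2(k|s|)^{1/2}(1+k|s|)^3,\qquad |s|\le\pi.$$
For $s\le1/k$ this follows from the Hölder bound in (17). For $s\ge1/k$ it follows from the gradient bound, because the point is within $Cs^2$ of the boundary.

Now (15) with $\nu=2$ and (16) yield
$$N^{5/2}\big(\varepsilon_j+e^{-N}\big)\ge c\,|\partial_n\varphi_j(p)|-C\sqrt{k/N}\,M_j(p). \tag{21}$$

It remains to show that $\partial_n\varphi_j(p)$ is of order $k$ on average. The stadium lies between the disc bounded by $S$ and the tangent half plane at $p$. Evaluate the three Dirichlet heat kernels on the diagonal at $p-\delta n$, divide by $\delta^2$, and let $\delta\to0$. Domain monotonicity traps
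$$\sum_je^{-tE_j}\,|\partial_n\varphi_j(p)|^2$$
between the corresponding quantities for the disc and the half plane.

For the half plane the value is $1/(4\pi t^2)$. For the disc, rotation invariance and Rellich's identity give $\pi^{-1}\sum E_je^{-tE_j}$, summed over the levels of the disc. By Weyl's law this is asymptotic to $1/(4\pi t^2)$ as $t\to0$. Karamata's theorem then gives
$$\sum_{k_j\le K}|\partial_n\varphi_j(p)|^2\sim\frac{K^4}{8\pi}.$$

Thus $\langle|\partial_n\varphi_j(p)|^2\rangle\ge cK^2$. Take root mean squares in (21). The negative term is at most $Cb^{-1/2}K$, which is absorbed for $b\ge b_0$. This completes the proof of Theorem 3. ∎

### D. The Sinai billiard

Repeated odd reflection in the three straight sides extends $\varphi_j$ to the plane with the discs of radius $R$ about $2\mathbb Z^2$ removed. The extension vanishes on the full circles. Local elliptic estimates bound it by $Ck$.

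Lemma 6 continues it a fixed distance into the discs, with the bound $e^{Ck}$. It now solves (1) in a fixed neighborhood of $\overline{\mathcal B}$, so Lemma 1 gives $\varepsilon_j\le e^{Ck-cN}$.

The same odd reflections show that $(H-E)^{-1}$ maps $L^2$ into $H^2$. The argument of Sec. III E therefore applies, and (14) proves Theorem 4(a). ∎

### E. An integrable sector

The normalized state is $\varphi=A_kJ_{2/3}(kr)\sin(2\theta/3)$, where $J_{2/3}(k)=0$. Since $\int_0^1J_{2/3}(kr)^2r\,dr=J_{2/3}'(k)^2/2$, the constant $A_k$ is comparable to $k^{1/2}$.

Let $S$ be the circle of radius $1/4$ through the vertex, centered on the bisector. Measure $s$ from the vertex. On $S$ we have $r=\frac12\sin(|s|/2)$ and $\sin(2\theta/3)=\cos\big((\pi-|s|)/3\big)$. Hence, for a constant $c_1>0$,
$$\varphi|_S=c_1A_k(k|s|)^{2/3}\big(1+O(|s|+k^2s^2)\big).$$

Apply (15) with $\nu=2/3$ on both sides of $s=0$. The two contributions are complex conjugates, and they do not cancel because $\cos(5\pi/6)\neq0$. For large $N/k$ we obtain
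$$\Big|\int_S\varphi\,\Theta\,ds\Big|\ge ck^{1/2}(k/N)^{2/3}.$$
By (16), $\varepsilon_j\ge c(k/N)^{7/6}$. This is Theorem 4(b). ∎

## V. Discussion and conclusions

Table I summarizes the results in terms of $k\varepsilon$, which bounds the level error through (14).

**TABLE I.** Error of the best plane wave approximation at fixed $b\ge b_0$.

| Billiard | Dynamics | $k\varepsilon$ |
|---|---|---|
| Any simply connected $C^{1,1}$ table | arbitrary | at most $Cb^{-2}$ for every state; optimal in this class |
| Stadium | ergodic | exact order $b^{-5/2}k^{-1/2}$ in root mean square |
| Sinai | ergodic | at most $Ce^{-cbk}$ for every state |
| Sector of angle $3\pi/2$ | integrable | at least $ckb^{-7/6}$ for infinitely many states |

The most accurate of these tables is ergodic, and the least accurate is integrable. In the stadium the error arises at four boundary points, and the mean level error at fixed $b$ tends to zero as the energy grows. The constants in (5) are uniform as $a\to0$, where the Kolmogorov entropy becomes small [22]. The order of the error at high energy is therefore insensitive to the entropy. The jump of curvature has the same size for every $a>0$, which is consistent with the abrupt loss of accuracy seen in [2] on leaving the circle.

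In the $C^{1,1}$ and Sinai tables there is no intrinsic floor on the error, and nonconvexity is no obstruction. The latter conclusion disagrees with [5] and agrees with the classical Runge property [23]. The semiclassical remainder used in [5] is not uniform over approximants that are very large outside the billiard, and our construction allows such approximants.

The results have the following limits.

- They assume exact arithmetic. The plane wave coefficients may be exponentially large, which can limit a floating-point computation [11,12].
- They concern the normalized least-squares tension. The scheme in [2] uses collocation with one interior normalization point, and we have not analyzed its additional errors.
- We have not computed $b_0$, which may exceed the value $12$ used in [2].
- The lower bounds concern the error of the states. The displacement of the levels may be smaller.
- Levels closer together than the stated error need not produce separate dips.
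- The cardioid, which has a cusp, is not covered.

## References

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] B. Li, M. Robnik and B. Hu, Phys. Rev. E **57**, 4095 (1998).

[3] M. V. Berry, J. Phys. A **27**, L391 (1994).

[4] W. E. Bies, L. Kaplan, M. R. Haggerty and E. J. Heller, arXiv:nlin/0004024.

[5] B. Gutkin, J. Phys. A **36**, 8603 (2003); arXiv:nlin/0301031.

[6] I. N. Vekua, *New Methods for Solving Elliptic Equations* (North-Holland, 1967).

[7] S. C. Eisenstat, SIAM J. Numer. Anal. **11**, 654 (1974).

[8] A. Moiola, R. Hiptmair and I. Perugia, Z. Angew. Math. Phys. **62**, 809 (2011).

[9] M. Á. García-Ferrero, A. Rüland and W. Zatoń, arXiv:2101.04089.

[10] Y. Chen, J. Cheng and T. Li, arXiv:2607.23699.

[11] E. Parolin, D. Huybrechs and A. Moiola, arXiv:2202.05658.

[12] N. Galante, A. Moiola and E. Parolin, arXiv:2612.29087.

[13] A. H. Barnett and A. Hassell, SIAM J. Numer. Anal. **49**, 1046 (2011).

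[14] E. M. Dyn'kin, J. Anal. Math. **60**, 45 (1993).

[15] T. Betcke and L. N. Trefethen, SIAM Rev. **47**, 469 (2005).

[16] J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain* (AMS, 1969).

[17] A. Hassell and T. Tao, Math. Res. Lett. **9**, 289 (2002).

[18] B. E. J. Dahlberg, Studia Math. **66**, 13 (1979).

[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chap. 9.

[20] H. Lewy, Bull. Amer. Math. Soc. **65**, 37 (1959).

[21] V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986).

[22] G. Benettin and J.-M. Strelcyn, Phys. Rev. A **17**, 773 (1978).

[23] P. D. Lax, Comm. Pure Appl. Math. **9**, 747 (1956).
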